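\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,parskip}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Generalized Ramsey numbers of cycles: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $f(K_n,C_{[k,\ell]},3)$ be the least number of colors in an edge-coloring of $K_n$ that puts at least three colors on each cycle of length between $k$ and $\ell$. Using conflict-free hypergraph matchings, Bal, Bennett, Heath and Zerbib showed that this number is $\frac{n}{k-2}+o(n)$ when $k\ge4$ is fixed and $k\le\ell\le\frac{\log\log n}{2\log k}$. In this note we give a short, self-contained proof, which also allows $\ell$ to be twice as large. We color the blocks of an explicit design in a single pass. No matching theorem, nibble, or Local Lemma is needed.
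\end{abstract}

\section{Introduction}

The problem of coloring the edges of $K_n$ so that each small subgraph of a given type sees many colors goes back to Erd\H{o}s and Shelah~\cite{E}, and its systematic study began with Erd\H{o}s and Gy\'arf\'as~\cite{EG}. For a graph $G$ and a family of graphs $\mathcal H$, the \emph{generalized Ramsey number} $f(G,\mathcal H,q)$ is the least size of a palette with which $E(G)$ can be colored so that no copy of a member of $\mathcal H$ has fewer than $q$ colors. We are interested in the family of cycles $C_{[k,\ell]}=\{C_k,\dots,C_\ell\}$.

Joos and Mubayi~\cite{JM} proved that $f(K_n,C_4,3)=\frac n2+o(n)$. Bal, Bennett, Heath and Zerbib~\cite{BBHZ} extended this to $f(K_n,C_{[k,\ell]},3)=\frac n{k-2}+o(n)$ for fixed $k\geq 4$ and $k\le\ell\le\frac{\log\log n}{2\log k}$, and Lane and Morrison~\cite{LM} independently treated fixed $\ell$. All three papers rely on the theory of conflict-free matchings, due to Glock, Joos, Kim, K\"uhn and Lichev~\cite{GJKKL} and to Delcourt and Postle~\cite{DP}. A matching theorem colors most of the edges, test functions certify that the remaining edges are well distributed, and the Local Lemma colors those edges. The shortest derivation that we know of is by Joos, Mubayi and Smith~\cite{JMS}. They combine the two stages into one general theorem and apply it to tight cycles of fixed length, including cycles in graphs. The proof of their theorem still rests on the analysis of the random greedy matching process in~\cite{GJKKL}.

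Here we prove the result of~\cite{BBHZ} directly, in a slightly stronger form.

\begin{theorem}\label{thm:main}
Fix $k\ge4$. If $k\le\ell\le\frac{\log\log n}{\log k}$, then
\[
\frac{n-1}{k-2}\le f\left(K_n,C_{[k,\ell]},3\right)\le\frac{n}{k-2}+O\left(n^{1-\frac1{12(k+1)\ell}}\right),
\]
where the implied constant depends only on $k$. In particular, $f(K_n,C_{[k,\ell]},3)=\frac n{k-2}+o(n)$ throughout this range.
\end{theorem}

Beyond elementary facts about martingales, the upper bound uses only Harris's inequality. We first split $K_n$ explicitly into cliques on at most $k-1$ vertices, called blocks. We then give each block a short random list of colors, so that the constraints between the lists form no short cycles. Finally we color the blocks one at a time, reweighting the remaining choices after each step. The absence of short cycles means that each step changes at most one term of each sum we need to control. This gives Chernoff bounds for all of these sums at once, and every block gets a color.

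Several ingredients come from earlier work. Choosing one option from each list is the bipartite setting of Delcourt and Postle~\cite{DP}. They also pass to large girth by random sparsification, as did Duke, Lefmann and R\"odl~\cite{DLR}. Our reweighting rule and the telescoping sum \eqref{eq:telescope} are taken from the online edge-coloring algorithms of Blikstad, Svensson, Vintan and Wajc~\cite{BSVW1,BSVW2}. Related weight processes, in the tradition of Johansson's work on triangle-free graphs, were used to sample independent sets by Martinsson and Steiner~\cite{MS} and by Dhawan~\cite{D}. In particular, the rule that a forbidden set acts only when its second-to-last element is processed appears in work of Dhawan, Li, Methuku, Vo and Yuan~\cite{DLMVY}. Our contribution is to handle both kinds of constraint in one process that leaves nothing uncolored (Lemma~\ref{lem:select}), and to reduce Theorem~\ref{thm:main} to it by elementary means.

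Section~\ref{sec:tools} contains the tools, Section~\ref{sec:cycles} contains the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:conclusion} has some closing comments. Logarithms are natural.

\section{Tools}\label{sec:tools}

\subsection{Two inequalities}

Let $S$ be a random subset of a finite set whose elements are included independently. An event is \emph{increasing} if it is preserved by adding elements to $S$, and \emph{decreasing} if it is preserved by removing them.

\begin{lemma}[Harris~\cite{H}]\label{lem:harris}
Let $G$ be a decreasing event. Then $\prob(A\cap G)\ge\prob(A)\prob(G)$ if $A$ is decreasing, and $\prob(A\cap G)\le\prob(A)\prob(G)$ if $A$ is increasing.
\end{lemma}

Our random processes have finitely many steps and nonrandom initial values. Say that processes $M_1,\dots,M_s$, adapted to a common filtration, \emph{take turns} if at each step at most one of them changes its value. In that case the increment of their product at step $t$ equals
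\[
\sum_i\big(M_i(t)-M_i(t-1)\big)\prod_{j\ne i}M_j(t-1).
\]
Hence \emph{a product of nonnegative supermartingales that take turns is a supermartingale}. This is all that the usual proof of the Chernoff bound requires.

\begin{lemma}\label{lem:chernoff}
Let $0<\eps<1$ and $\mu,\tau>0$. Let $M_1,\dots,M_s$ be supermartingales with values in $[0,\tau]$ that take turns, and let $Y_0$ and $Y$ be the initial and final values of their sum.
\begin{enumerate}
\item[(i)] If $Y_0\le\mu$, then $\prob(Y\ge(1+\eps)\mu)\le e^{-\eps^2\mu/(3\tau)}$.
\item[(ii)] If $Y_0\ge\mu$ and the $M_i$ are martingales, then $\prob(Y\le(1-\eps)\mu)\le e^{-\eps^2\mu/(3\tau)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Rescale so that $\tau=1$. Let $\lambda=\eps$ in (i) and $\lambda=-\eps$ in (ii). In both cases $\prod_i(1+\lambda M_i)$ is a supermartingale. Since $(1+\lambda)^u\le1+\lambda u\le e^{\lambda u}$ for $u\in[0,1]$, we get $\E\big[(1+\lambda)^Y\big]\le e^{\lambda Y_0}\le e^{\lambda\mu}$. By Markov's inequality, the probability in question is at most $\big(e^\lambda/(1+\lambda)^{1+\lambda}\big)^\mu\le e^{-\lambda^2\mu/3}$.
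\end{proof}

Revealing independent indicator variables one at a time gives the ordinary Chernoff bound as a special case.

\subsection{Choosing from lists}

A \emph{system} consists of a nonempty finite set $X$ of \emph{options}, a partition of $X$ into \emph{lists}, a family of subsets of $X$ called \emph{stars}, and a family of subsets of size at least two called \emph{conflicts}. A \emph{solution} is a subset of $X$ that has exactly one option from each list, has at most one option from each star, and contains no conflict.

The \emph{incidence graph} of the system joins each option to the lists, stars and conflicts containing it. The system is \emph{sparse} if this graph has no cycle of length at most $10$. In a sparse system,
\begin{equation}\label{eq:paths}
\text{any two nodes of the incidence graph are joined by at most one path of length at most $5$.}
\end{equation}

\begin{lemma}\label{lem:select}
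Let $r\ge1$, $0<\eps\le\frac14$, $p>0$ and $\Gamma\ge1$, and put $\tau=p\,\eps^{-r}e^{4\Gamma}$. Consider a sparse system in which each option lies in at most $r$ stars, and
\begin{enumerate}
\item[(S1)] $p|L|\ge1+2\eps$ for each list $L$;
\item[(S2)] $p|N|\le1-2\eps$ for each star $N$;
\item[(S3)] $\sum_{Z\ni x}p^{|Z|-1}\le\Gamma$ for each option $x$, where $Z$ runs over conflicts.
\end{enumerate}
If $(r+2)|X|<e^{\eps^2/(6\tau)}$, then the system has a solution.
\end{lemma}

\begin{proof}
The last hypothesis implies $\tau<\frac12$. Order the lists as $L_1,\dots,L_m$. By sparseness, the options of any star or conflict lie in distinct lists, so they inherit an order.

\textbf{The process.} Each option $x$ has a weight $w(x)$, initially $p$. At step $t$ we choose one option from $L_t$, taking $y$ with probability
\[
\pi(y)=w(y)\Big/\sum_{z\in L_t}w(z).
\]
Say that $y\in L_t$ \emph{threatens} an option $x$ of a later list \emph{through} $Z$ if either
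\begin{itemize}
\item $Z$ is a star containing $y$ and $x$, or
\item $Z$ is a conflict whose last two options are $y$ and $x$, and all its other options have been chosen.
\end{itemize}
These threats are known before the choice at step $t$ is made. For each of them, we multiply $w(x)$ by $0$ if $y$ is chosen, and by $1/(1-\pi(y))$ otherwise. This factor has conditional mean $1$. The weights in $L_t$ do not change at step $t$ or afterwards.

An option of weight $0$ is never chosen. So if all $m$ steps can be carried out, then the chosen options form a solution.

We monitor two auxiliary quantities. For a star $N$ and $x\in N$, let $w_N(x)$ be computed like $w(x)$, but without the factors that come through $N$. For a conflict $Z$ whose last two options are $y$ and $x$, in that order, let
\[
h(Z)=w(y)\prod_{z\in Z\setminus\{x,y\}}\bar w(z).
\]
Here $\bar w(z)=w(z)$ until the list of $z$ is processed, at which step $\bar w(z)$ becomes $1$ if $z$ is chosen and $0$ if not. We stop the process, freezing all values, as soon as one of the inequalities
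\begin{equation}\label{eq:invariants}
\sum_{x\in L}w(x)\ge1,\qquad\quad\sum_{x\in N}w_N(x)\le1-\eps,\qquad\quad\sum_{Z\text{ with last option }x}h(Z)\le2\Gamma
\end{equation}
fails for some list $L$, star $N$, or option $x$, respectively. They all hold at the start. It suffices to show that with positive probability they never fail.

\textbf{The weights stay small.} We show by induction that each step taken is well defined and leaves all $w(x)$ and $w_N(x)$ at most $\tau$. Suppose that step $t$ is taken. The first inequality in \eqref{eq:invariants} has held so far, and therefore
\[
\pi(y)\le w(y)\le\tau<\tfrac12\qquad\text{for all }y\in L_1\cup\dots\cup L_t.
\]
In particular, step $t$ is well defined. Fix $x$, and consider the factors it has received up to and including this step.

Let $N$ be a star containing $x$, and let $y_1,\dots,y_s$ be the options that have threatened $x$ through $N$. These are the first $s$ options of $N$, in order. If one of them was chosen, then $N$ contributes $0$. Otherwise $w_N(y_i)=w(y_i)\prod_{j<i}(1-\pi(y_j))$, and these values were already final before step $t$. Thus \eqref{eq:invariants} gives
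\begin{equation}\label{eq:telescope}
1-\prod_{i\le s}\big(1-\pi(y_i)\big)=\sum_{i\le s}\pi(y_i)\prod_{j<i}\big(1-\pi(y_j)\big)\le\sum_{i\le s}w_N(y_i)\le1-\eps .
\end{equation}
So the factors through $N$ have product at most $1/\eps$.

If $y$ has threatened $x$ through a conflict $Z$, then $h(Z)=w(y)\ge\pi(y)$ just before step $t$. The resulting factor is at most $1/(1-\pi(y))\le e^{2\pi(y)}\le e^{2h(Z)}$. By \eqref{eq:invariants}, the factors through conflicts have product at most $e^{4\Gamma}$. Altogether $w(x)$ and $w_N(x)$ are at most $p\,\eps^{-r}e^{4\Gamma}=\tau$, as claimed. It follows that $h(Z)\in[0,\tau]$ as well.

\textbf{The terms take turns.} A factor received by $x$ at step $t$ comes from a path $x,Z,y,L_t$ in the incidence graph. By \eqref{eq:paths} there is at most one such factor, so $w(x)$ and $w_N(x)$ are martingales. Since $\pi(z)\le w(z)$, each $\bar w(z)$ is a supermartingale.

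A change at step $t$ in a term of the first sum in \eqref{eq:invariants} gives a path $L,x,Z,y,L_t$. A change in a term of the second sum gives a path $N,x,Z,y,L_t$, where $Z\ne N$ by the definition of $w_N$. By \eqref{eq:paths}, the terms of each of these sums take turns.

For the third sum, fix $x$ and consider all factors $w(z)$ or $\bar w(z)$ of all products $h(Z)$ such that $Z$ has last option $x$. If one of these changes at step $t$, then either $z\in L_t$, or some $y\in L_t$ threatens $z$ through some $Z'$. In the second case $y\neq x$ because $y$ precedes $z$, and $Z'\ne Z$ because only $x$ can be threatened through $Z$. So we obtain a path
\[
x,Z,z,L_t\qquad\text{or}\qquad x,Z,z,Z',y,L_t.
\]
By \eqref{eq:paths}, all these factors take turns. Hence the products $h(Z)$ are supermartingales, and they too take turns.

Now apply Lemma~\ref{lem:chernoff} to the three kinds of sum, with $\mu=1+2\eps$, $\mu=1-2\eps$ and $\mu=\Gamma$, respectively. The initial values are as required by (S1)--(S3). We have $\mu\ge\frac12$ in each case, $(1-\eps)(1+2\eps)\ge1$, and $(1+\eps)(1-2\eps)\le1-\eps$. Therefore each inequality in \eqref{eq:invariants} is violated by the final values with probability at most $e^{-\eps^2/(6\tau)}$. There are at most $(r+2)|X|$ nonempty sums, so with positive probability none is violated. In that event the process was never stopped.
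\end{proof}

\section{Cycles in complete graphs}\label{sec:cycles}

We now prove Theorem~\ref{thm:main}. We may assume that $n$ is large in terms of $k$. All asymptotic estimates are uniform in $\ell$.

\subsection{Lower bound}

This is the standard argument, as in~\cite{BBHZ,LM}. A monochromatic path on $k$ vertices closes to a $k$-cycle with at most two colors, so no color class may contain such a path. Erd\H{o}s and Gallai~\cite{EGal} proved that an $n$-vertex graph with no path on $k$ vertices has at most $(k-2)n/2$ edges. Hence at least $(n-1)/(k-2)$ colors are needed.

\subsection{Upper bound}

Put $r=k-1\ge3$. We begin by fixing the cliques that will be monochromatic, using the familiar cyclic transversal designs.

\begin{lemma}\label{lem:design}
There is a family of subsets of $[n]$, called \emph{blocks}, each of size between $2$ and $r$, such that every pair of vertices lies in exactly one block and every vertex lies in at most $\frac n{r-1}+O(\log n)$ blocks.
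\end{lemma}

\begin{proof}
Let $g(n)$ be the least maximum degree of a family of such blocks covering each pair exactly once. Taking all pairs shows that $g(n)<n$. Choose $m\equiv1\pmod{r!}$ with $n/r\le m<n/r+r!$. On $[r]\times\mathbb Z_m$ take the blocks
\[
\{(i,a+ib):i\in[r]\},\qquad a,b\in\mathbb Z_m.
\]
Each vertex lies in $m$ of them. Since $1,\dots,r-1$ are invertible modulo $m$, two vertices with different first coordinates lie in exactly one. Add an optimal family on each set $\{i\}\times\mathbb Z_m$. Then delete $rm-n$ vertices and discard any block left with fewer than two vertices. This gives $g(n)\le m+g(m)$, so
\[
g(n)-\frac n{r-1}\le g(m)-\frac m{r-1}+O(1).
\]
As $m\le n/2$ for large $n$, the lemma follows by iteration.
\end{proof}

Fix such a family, and let $D\ge\frac{n-1}{r-1}$ be its maximum degree. Set
\[
K=n^{1/(6\ell)},\qquad\eps=K^{-1/(2r+4)},\qquad Q=\lceil(1+8\eps)D\rceil,\qquad q=K/Q.
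\]
Then $\eps=n^{-1/(12(k+1)\ell)}$ and $Q=\frac n{k-2}+O(\eps n)$, so it suffices to find a coloring with $Q$ colors. The bound on $\ell$ gives $\log K\ge\frac{\log n}{6\log\log n}$ and $r^\ell\le(\log n)^{\log(k-1)/\log k}$. Consequently
\begin{equation}\label{eq:params}
r^\ell=o(\log K),\qquad\eps\ell=o(1),\qquad\ell^{O(\ell)}=n^{o(1)},\qquad\log n=K^{o(1)}.
\end{equation}

Define a system whose options are the pairs $(e,c)$, where $e$ is a block and $c\in[Q]$ is a color.
\begin{itemize}
\item Each block $e$ gives the list $\{e\}\times[Q]$.
\item Each vertex $v$ and color $c$ give the star $\{(e,c):v\in e\}$.
\item The conflicts are the sets $\{(e_1,c),(e_2,c'),\dots,(e_{j-1},c),(e_j,c')\}$, where $j$ is even, $4\le j\le\ell$, $c\ne c'$, and $e_1,\dots,e_j$ are distinct blocks, two of which intersect if and only if they are cyclically consecutive.
\end{itemize}

\begin{lemma}\label{lem:reduce}
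If this system has a solution, then $f(K_n,C_{[k,\ell]},3)\le Q$.
\end{lemma}

\begin{proof}
A solution colors the blocks so that blocks of the same color are disjoint. Give each edge of $K_n$ the color of its block. A monochromatic cycle lies inside one block, and so has length at most $k-1$.

Suppose that a cycle of length at most $\ell$ has exactly two colors. Let $J$ be the intersection graph of the blocks with these colors, which is bipartite. Following the cycle gives a closed walk in $J$, with one step for each vertex at which the color changes. Two blocks share at most one vertex, so this walk repeats no edge of $J$. Thus $J$ has a cycle of length at most $\ell$. A shortest cycle of $J$ has no chord, so it yields a conflict inside the solution, a contradiction.
\end{proof}

Our system is not sparse, so we will apply Lemma~\ref{lem:select} to a random part of it. Observe that each option lies in at most $r$ stars, and that lists and stars have size at most $Q$. A list or star shares at most one option with any other list, star or conflict. Also, no conflict contains another, since the blocks of a conflict form a chordless cycle. The only other fact we need is the following count.

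\begin{lemma}\label{lem:count}
Let $1\le i<j\le\ell$, and let $T$ be a set of $i$ options. The number of conflicts of size $j$ containing $T$ is at most $r^jQ^{j-1}$ if $i=1$, and at most $n^{o(1)}Q^{j-i-1}$ if $i\ge2$.
\end{lemma}

\begin{proof}
Up to rotation, there are at most $j^{i-1}$ ways to place $T$ on a cycle of length $j$. The empty positions form $g$ maximal runs, where $1\le g\le i$. A run of $a$ positions can be filled with blocks in at most $r^{a+1}D^{a-1}$ ways. Indeed, starting from the known block at one end, we alternately choose a vertex of the current block and a block through that vertex. The last block of the run is determined by two vertices, one from each of its two disjoint neighbors. So there are at most $r^jQ^{j-i-g}$ ways to fill all the runs.

If $T$ uses two colors, then all colors are determined, and we use $g\ge1$. If $T$ uses one color, then there are at most $Q$ choices for the other. In this case no two members of $T$ are consecutive, so $g=i$. Both bounds follow, using $j^{i-1}r^j=n^{o(1)}$ for the second.
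\end{proof}

To \emph{restrict} the system to a set $F$ of options, intersect the lists and stars with $F$ and keep only the conflicts contained in $F$. Call $F$ \emph{bad} if it is a minimal set whose restriction is not sparse.

\begin{lemma}\label{lem:bad}
For every list $L$, the sum of $q^{|F|}$ over the bad sets $F$ meeting $L$ is at most $\frac12$.
\end{lemma}

\begin{proof}
We claim that a bad set $F$ can be grown from any $x\in F$ by at most four ordinary moves followed by one closing move, defined as follows.
\begin{itemize}
\item An \emph{ordinary move} adds a conflict meeting the current set, or an option sharing a list or star with a current option.
\item A \emph{closing move} adds a conflict with at least two but not all of its options in the current set, or a new option lying in two different lists or stars that both meet the current set.
\end{itemize}
Take a shortest cycle $Z_1,x_1,Z_2,x_2,\dots,Z_s,x_s$ in the incidence graph of the restriction to $F$. Here the $x_i$ are options, indices are cyclic, and $2\le s\le5$. Let $U_i=Z_i$ if $Z_i$ is a conflict, and $U_i=\{x_{i-1},x_i\}$ otherwise. By minimality $F=\bigcup_iU_i$, and we may assume that $x\in U_1$.

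If $s=2$, then $Z_1$ and $Z_2$ share two options, so both are conflicts. Add $Z_1$, and close with $Z_2\not\subseteq Z_1$. Now let $s\ge3$. As the cycle is shortest, $U_i\cap U_{i+1}=\{x_i\}$ and nonconsecutive $U_i$ are disjoint. Add $U_1,\dots,U_{s-2}$ in order. If neither $Z_{s-1}$ nor $Z_s$ is a conflict, close by adding $x_{s-1}$. Otherwise add $U_{s-1}$ and $U_s$ in an order that ends with a conflict. Exactly two of its at least four options are already present, so this last move is a closing move. This proves the claim.

Give a move that adds $a\ge1$ new options the weight $q^a$, and skip moves that add nothing. The current set always has at most $5\ell$ options. It therefore has $n^{o(1)}$ subsets and meets $O(\ell)$ lists and stars. Since $qQ=K$, Lemma~\ref{lem:count} shows that the available ordinary moves have total weight at most $n^{o(1)}K^\ell$. It also shows that the closing moves that add a conflict have total weight at most $n^{o(1)}K^\ell/Q$. The other closing moves have total weight $O(\ell^2q)=O(\ell^2K/Q)$, because two lists or stars share at most one option.

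There are $Q$ choices for the starting option $x\in L$, each of weight $q$. Using $\ell\ge4$, we conclude that the sum is at most
\[
n^{o(1)}K^{5\ell+1}/Q\le n^{-1/8+o(1)}\le\tfrac12.\qedhere
\]
\end{proof}

Bad sets are thus rare near any one list, and we can simply condition on there being none. The next proof uses Harris's inequality in the manner of Boppana and Spencer~\cite{BS}, together with the disjointness argument of Erd\H{o}s and Tetali~\cite{ET}.

\begin{lemma}\label{lem:sample}
There is a set $S$ of options whose restriction is sparse and has the following properties:
\begin{enumerate}
\item[(P1)] $|L\cap S|\ge(1-\eps)K$ for each list $L$;
\item[(P2)] $|N\cap S|\le\frac{1+\eps}{1+8\eps}K$ for each star $N$;
\item[(P3)] for each $j$, each option lies in at most $6r^jK^{j-1}$ conflicts of size $j$ contained in $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put each option in $S$ independently with probability $q$. Let $G$ be the event that $S$ contains no bad set. This event is decreasing and has positive probability. We show that, conditional on $G$, each individual requirement fails with probability at most $2e^{-\eps^2K/6}$. There are at most $n^4$ requirements and $\eps^2K\ge\sqrt K$, so by \eqref{eq:params} a union bound then finishes the proof.

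For (P1), fix $L$ and let $A$ be the event that $|L\cap S|<(1-\eps)K$. The Chernoff bound gives $\prob(A)\le e^{-\eps^2K/3}$. Write $G=G_1\cap G_2$, where $G_1$ excludes the bad sets that meet $L$ and $G_2$ excludes the others. Lemma~\ref{lem:bad} gives $\prob(G_1)\ge\frac12$, so $\prob(G)\ge\frac12\prob(G_2)$ by Lemma~\ref{lem:harris}. Since $A$ is independent of $G_2$,
\[
\prob(A\mid G)\le\frac{\prob(A)\prob(G_2)}{\prob(G)}\le2\prob(A).
\]

For (P2), we have $\E|N\cap S|\le qD\le K/(1+8\eps)$. By the Chernoff bound, the requirement fails with probability at most $e^{-\eps^2K/6}$. Failure is an increasing event, so by Lemma~\ref{lem:harris} conditioning on $G$ cannot raise this probability.

For (P3), fix an option $x$ and a size $j$, and let $\mu=r^jK^{j-1}$ and $m=\lceil6\mu\rceil$. Under $G$, two conflicts in $S$ share at most one option. So failure implies the increasing event that $S$ contains $m$ conflicts of size $j$, any two of which intersect exactly in $x$. By Lemma~\ref{lem:count}, this event has probability at most
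\[
\frac{(r^jQ^{j-1})^m}{m!}\,q^{(j-1)m}=\frac{\mu^m}{m!}\le\left(\frac{e\mu}m\right)^m\le2^{-K}.
\]
Again, conditioning on $G$ cannot raise this probability.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:select} to the restriction to $S$, with
\[
p=\frac{1+4\eps}K\qquad\text{and}\qquad\Gamma=24r^\ell.
\]
For small $\eps$ we have $(1+4\eps)(1-\eps)\ge1+2\eps$ and $\frac{(1+4\eps)(1+\eps)}{1+8\eps}\le1-2\eps$, so (P1) and (P2) give (S1) and (S2). Since $\eps\ell=o(1)$, property (P3) bounds the sum in (S3) by
\[
\sum_{j\le\ell}6r^j(1+4\eps)^{j-1}\le12\sum_{j\le\ell}r^j\le\Gamma.
\]
Finally, $\eps^{r+2}=K^{-1/2}$, and $\Gamma=o(\log K)$ by \eqref{eq:params}. Hence
\[
\frac{\eps^2}{6\tau}=\frac{\eps^{r+2}e^{-4\Gamma}K}{6(1+4\eps)}=K^{1/2-o(1)},
\]
which exceeds $\log\big((r+2)|S|\big)=O(\log n)$. So the restricted system has a solution. This is also a solution of the full system, and Lemma~\ref{lem:reduce} completes the proof.
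\end{proof}

\section{Conclusion}\label{sec:conclusion}

The argument is short partly because the cliques are fixed before any color is chosen. Each block then needs only one choice from a list, and the small surplus of colors allows us to make every such choice. There is no uncolored remainder whose distribution has to be controlled. We have not tried to recover the general matching theorems of~\cite{DP,GJKKL,JMS}, or the results of~\cite{BBHZ} on bipartite graphs, hypergraphs and paths.

The range of $\ell$ is limited by the factor $e^{4\Gamma}$ in Lemma~\ref{lem:select}. This factor must be small compared with the list size $K$, while $\Gamma$ grows exponentially with $\ell$. It would be interesting to know whether $\frac n{k-2}+o(n)$ colors still suffice when $\ell$ grows faster than $\log\log n$.

\begin{thebibliography}{99}

\bibitem{BBHZ} D. Bal, P. Bennett, E. Heath, and S. Zerbib. Generalized Ramsey numbers of cycles, paths, and hypergraphs. arXiv preprint, May 2024.

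\bibitem{BSVW1} J. Blikstad, O. Svensson, R. Vintan, and D. Wajc. Online edge coloring is (nearly) as easy as offline. arXiv:2402.18339, 2024.

\bibitem{BSVW2} J. Blikstad, O. Svensson, R. Vintan, and D. Wajc. Online edge coloring: sharp thresholds. arXiv:2507.21560, 2025.

\bibitem{BS} R. Boppana and J. Spencer. A useful elementary correlation inequality. \emph{J. Combin. Theory Ser. A}, 50:305--307, 1989.

\bibitem{DP} M. Delcourt and L. Postle. Finding an almost perfect matching in a hypergraph avoiding forbidden submatchings. arXiv:2204.08981, 2022.

\bibitem{D} A. Dhawan. Fractional coloring via entropy. arXiv:2603.17730, 2026.

\bibitem{DLMVY} A. Dhawan, L. Li, A. Methuku, M.-Q. Vo, and K. Yuan. Random independent sets in uncrowded hypergraphs. arXiv:2610.08707, 2026.

\bibitem{DLR} R. A. Duke, H. Lefmann, and V. R\"odl. On uncrowded hypergraphs. \emph{Random Structures Algorithms}, 6:209--212, 1995.

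\bibitem{E} P. Erd\H{o}s. Problems and results on finite and infinite graphs. In \emph{Recent Advances in Graph Theory}, pages 183--192. Academia, Prague, 1975.

\bibitem{EGal} P. Erd\H{o}s and T. Gallai. On maximal paths and circuits of graphs. \emph{Acta Math. Acad. Sci. Hungar.}, 10:337--356, 1959.

\bibitem{EG} P. Erd\H{o}s and A. Gy\'arf\'as. A variant of the classical Ramsey problem. \emph{Combinatorica}, 17:459--467, 1997.

\bibitem{ET} P. Erd\H{o}s and P. Tetali. Representations of integers as the sum of $k$ terms. \emph{Random Structures Algorithms}, 1:245--261, 1990.

\bibitem{GJKKL} S. Glock, F. Joos, J. Kim, M. K\"uhn, and L. Lichev. Conflict-free hypergraph matchings. \emph{J. Lond. Math. Soc.}, 109, 2024.

\bibitem{H} T. E. Harris. A lower bound for the critical probability in a certain percolation process. \emph{Proc. Cambridge Philos. Soc.}, 56:13--20, 1960.

\bibitem{JM} F. Joos and D. Mubayi. Ramsey theory constructions from hypergraph matchings. arXiv:2208.12563, 2022.

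\bibitem{JMS} F. Joos, D. Mubayi, and Z. Smith. Conflict-free hypergraph matchings and coverings. arXiv:2407.18144, 2024.

\bibitem{LM} A. Lane and N. Morrison. Generalized Ramsey numbers via conflict-free hypergraph matchings. arXiv:2405.16653, 2024.

\bibitem{MS} A. Martinsson and R. Steiner. Random independent sets in triangle-free graphs, 2025. See also arXiv:2501.00567 and arXiv:2501.18238.

\end{thebibliography}

\end{document}
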